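\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[UKenglish]{babel}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\Ax}{\mathrm{Ax}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Growth tightness of groups acting on trees]{Growth tightness of Baumslag--Solitar groups and groups acting on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a finitely generated group acting on a tree, we compare its exponential growth rate with those of its quotients. We show that every proper quotient grows strictly more slowly, for every finite generating set, provided that the action is faithful, minimal and non-elementary and that some edge stabiliser is finitely generated and virtually nilpotent. This settles the growth tightness problem of Grigorchuk and de la Harpe for the Baumslag--Solitar groups, which lie outside the scope of a recent theorem of Ding and Yang, and shows that $\BS(2,3)$ has no generating set of minimal growth. The method also applies to locally free normal subgroups, and completes the classification of growth tight one-relator groups.
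\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the effect that adding relations has on the growth of a finitely generated group $\Gamma$. Generating sets are always finite and symmetric, and $|g|$ denotes the word length of $g\in\Gamma$ with respect to a generating set $S$. The \emph{growth rate} of a subgroup $H\leq \Gamma$, measured in the word metric of $\Gamma$, is
\[
\omega(H,S)=\limsup_{n\to\infty}\frac1n\log\#\{g\in H\colon |g|\leq n\}.
\]
If $N$ is a normal subgroup, then $\omega(\Gamma/N,S)$ stands for the growth rate of $\Gamma/N$ with respect to the image of $S$. It never exceeds $\omega(\Gamma,S)$, and Grigorchuk and de la Harpe \cite{GH} raised the problem of deciding when the inequality is strict.

\begin{defn}
The group $\Gamma$ is \emph{growth tight} with respect to $S$ if $\omega(\Gamma/N,S)<\omega(\Gamma,S)$ for every infinite normal subgroup $N$.
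\end{defn}

Free groups are growth tight with respect to a basis, whereas $F_2\times F_2$ with its usual generators is not \cite{GH}. Much of the interest in this property comes from its connection with the Hopf property. If $\varphi\colon\Gamma\to\Gamma$ is a surjective homomorphism, then
\begin{equation}\label{hopf}
\omega(\Gamma,\varphi(S))=\omega(\Gamma/\ker\varphi,S).
\end{equation}
So, when $\ker\varphi$ is infinite, a generating set for which $\Gamma$ is growth tight cannot minimise the growth rate. The natural test case is the family of Baumslag--Solitar groups
\[
\BS(m,n)=\langle a,t\mid ta^mt^{-1}=a^n\rangle,\qquad m,n\in\Z\setminus\{0\},
\]
which contains the classical non-Hopfian group $\BS(2,3)$ \cite{BS}. To the best of our knowledge, it was not known whether $\BS(2,3)$ is growth tight for even one generating set, or whether it attains its minimal growth rate.

We answer both questions using the action on the Bass--Serre tree. Throughout, trees are simplicial, not necessarily locally finite, and actions are without inversions.

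\begin{defn}
An action on a tree is \emph{minimal} if there is no proper non-empty invariant subtree, and \emph{non-elementary} if it preserves no vertex, no end and no pair of ends.
\end{defn}

Both conditions hold for an amalgam $A*_CB$ with $[A:C]\geq2$ and $[B:C]\geq 3$, and for an HNN extension in which both associated subgroups are proper. Our main result is the following.

\begin{thm}\label{MAIN}
Let $\Gamma$ be a finitely generated group with a minimal, non-elementary action on a tree, and suppose that the stabiliser of some edge is finitely generated and virtually nilpotent. If a normal subgroup $N$ acts non-trivially on the tree, then
\[
\omega(\Gamma/N,S)<\omega(\Gamma,S)
\]
for every generating set $S$. In particular, if the kernel of the action is finite, then $\Gamma$ is growth tight with respect to every generating set.
\end{thm}

Nothing is assumed about the vertex stabilisers. To explain what is new here, let us recall the earlier work. Sambusetti \cite{Sam} proved growth tightness for free products and amalgams over finite groups, and used free products with a non-Hopfian factor to obtain groups that do not attain their minimal growth rate. Arzhantseva and Lysenok \cite{AL} treated non-elementary hyperbolic groups. Yang \cite{Yang} and Arzhantseva, Cashen and Tao \cite{ACT} extended these results to actions with a strongly contracting element, and Cashen and Tao \cite{CT} dealt with certain metrics on direct products. For arbitrary word metrics, the most general result that we know of is due to Ding and Yang \cite[Section~7]{DY2}.

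\begin{thm}[Ding--Yang]\label{dy}
A finitely generated acylindrically hyperbolic group is growth tight with respect to every generating set.
\end{thm}

Suppose that $\Gamma$ is as in Theorem~\ref{MAIN}. We shall see that the pointwise stabiliser $Q$ of a suitable finite set of vertices is virtually nilpotent and \emph{commensurated}, meaning that $Q\cap gQg^{-1}$ has finite index in $Q$ for all $g\in\Gamma$. Whenever $Q$ is infinite, as it is for Baumslag--Solitar groups, $\Gamma$ is not acylindrically hyperbolic \cite[Corollary~1.5]{Osin} and Theorem~\ref{dy} does not apply. This is the case in which Theorem~\ref{MAIN} is of interest.

Recall that a \emph{generalised Baumslag--Solitar group} is the fundamental group of a finite graph of groups whose vertex and edge groups are all infinite cyclic.

\begin{cor}\label{bs}
The group $\BS(m,n)$ is growth tight with respect to every generating set if $|m|\neq|n|$, and with respect to none if $|m|=|n|$. If $\Gamma$ is a non-Hopfian generalised Baumslag--Solitar group, such as $\BS(2,3)$, then $\inf_S\omega(\Gamma,S)$ is not attained.
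\end{cor}

For $\BS(2,3)$ this infimum is positive \cite{BH}. By contrast, Fujiwara and Sela \cite{FS} showed that the growth rates of a hyperbolic group form a well-ordered set.

Theorem~\ref{MAIN} fails for general edge stabilisers (Remark~\ref{sharp}), although it remains true after enlarging the generating set (Proposition~\ref{some}). It also says nothing about ascending HNN extensions, whose Bass--Serre trees have a fixed end. Ascending HNN extensions of free groups are covered by our second theorem, in which $\Gamma$ itself need not act on a tree.

\begin{thm}\label{lf}
Let $M$ be a non-abelian, locally free, normal subgroup of a finitely generated group $\Gamma$, and suppose that $\Gamma/M$ has subexponential growth. If the centraliser of $M$ in $\Gamma$ is finite, then $\Gamma$ is growth tight with respect to every generating set. Otherwise, it is growth tight with respect to none.
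\end{thm}

Together, these results account for all the one-relator groups left out by Theorem~\ref{dy}.

\begin{thm}\label{onerel}
Let $\Gamma$ be a finitely generated one-relator group. The following are equivalent:
\begin{enumerate}
\item $\Gamma$ is growth tight with respect to every generating set.
\item $\Gamma$ is growth tight with respect to some generating set.
\item $\Gamma$ has no infinite cyclic normal subgroup.
\end{enumerate}
\end{thm}

To prove that growth drops, we take a shortest word in a coset of $N$ and insert elements of $N$ into it at sparse positions, so as to produce many short elements of the same coset. This strategy is due to Ding, Liu and Yang \cite{DY1}, who use contracting elements to show that different insertions give different group elements. We replace this injectivity by a lower bound for the size of certain product sets. The bound rests on moving an arbitrary point into a prescribed region by means of a fixed finite set, a device that goes back to Abels, Margulis and Soifer \cite{AMS}. For other estimates on product sets in free groups and groups acting on trees, see \cite{Safin,DS}.\\

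\noindent\textbf{Structure of the paper.} Section~\ref{trees} collects the facts about trees that we need, and Section~\ref{examples} illustrates our theorems on three families of groups. In Section~\ref{criterion} we give a criterion, valid in any finitely generated group, for a quotient to have smaller growth rate. We verify it for actions on trees in Section~\ref{treeproof}, obtaining Theorem~\ref{MAIN} and Corollary~\ref{bs}, and for locally free normal subgroups in Section~\ref{lfproof}, obtaining Theorem~\ref{lf}. Theorem~\ref{onerel} is proved in Section~\ref{onerelproof}.

\section{Contraction properties of actions on trees}\label{trees}

We use the following standard facts; see \cite{Serre,CM,Bass}. An automorphism $u$ of a tree $T$ either fixes a vertex or is \emph{hyperbolic}, in which case it translates along a line $\Ax(u)$ and fixes exactly two ends. A group with no hyperbolic element and no fixed vertex fixes exactly one end. If a group contains hyperbolic elements, then the union of their axes is a subtree. A group whose action is non-elementary contains free subgroups of every finite rank that act freely.

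Deleting an edge splits the vertices of $T$ into two \emph{half-trees}. A \emph{branch at} a vertex $o$ is a half-tree that is cut off by an edge at $o$ and does not contain $o$. A \emph{branch point} is a vertex with at least three branches.

\begin{lma}\label{tripod}
Let $B_1,B_2,B_3$ be distinct branches at $o$. If an automorphism $g$ satisfies $gB_j\cap B_j\neq\emptyset$ for $j=1,2,3$, then $go=o$.
\end{lma}

\begin{proof}
Pick $z_j\in B_j$ with $gz_j\in B_j$. The median of $z_1,z_2,z_3$ is $o$, and so is the median of $gz_1,gz_2,gz_3$.
\end{proof}

\begin{defn}
A set $F$ of automorphisms \emph{steers into} a half-tree $B$ if for every vertex $z$ there is $f\in F$ with $fz\in B$.
\end{defn}

\begin{lma}\label{steer}
Suppose that the action of $\Gamma$ on $T$ is minimal and non-elementary, and let $N$ be a normal subgroup that acts non-trivially. Then $N$ is not cyclic, and for every half-tree $B$ some finite subset of $N$ steers into $B$.
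\end{lma}

\begin{proof}
The vertices fixed by $N$ span a proper $\Gamma$-invariant subtree, so there are none. If $N$ had no hyperbolic element, it would fix a unique end, which would then be fixed by $\Gamma$. Hence $N$ contains a hyperbolic element. The set of ends fixed by $N$ is therefore a $\Gamma$-invariant set with at most two elements, and so it is empty. In particular, $N$ is not cyclic.

The union of the axes of the hyperbolic elements of $N$ is a $\Gamma$-invariant subtree, and thus equals $T$. So there is $u\in N$ whose axis contains the edge that cuts off $B$, and which translates towards $B$. Let $\xi$ be the repelling end of $u$, and choose $h\in N$ with $h\xi\neq\xi$. The half-trees $H_k=u^{-k}(T\setminus B)$ are cut off by edges that tend to $\xi$ along $\Ax(u)$, and each lies on the same side of its edge as $\xi$. As $h\xi\neq\xi$, we have $hH_k\cap H_k=\emptyset$ for some $k$. If $z\notin H_k$ then $u^kz\in B$, and if $z\in H_k$ then $u^khz\in B$. Thus $\{u^k,u^kh\}$ steers into $B$.
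\end{proof}

For locally free groups we need a steering set that does not depend on the tree. Given group elements $x,y$, let $F(x,y)$ consist of the identity and all products of at most three of the elements $x^{\pm1}$ and $yx^{\pm1}y^{-1}$. This set has at most $53$ elements.

\begin{lma}\label{steerfree}
Let $x,y$ be non-commuting elements of a free group, acting on its Cayley tree with respect to any basis. There are a vertex $o$ and three distinct branches at $o$ such that $F(x,y)$ steers into each of them.
\end{lma}

\begin{proof}
Put $u=x$ and $v=yxy^{-1}$. These elements have the same translation length $\tau$, and they do not commute, because maximal cyclic subgroups of free groups are malnormal. If their axes shared a segment of length $\tau$, then $u$ would agree with $v$ or $v^{-1}$ at an endpoint of that segment. This is impossible since the action is free. Hence the axes are disjoint, or meet in a segment of length less than $\tau$.

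We are free to replace $u$ or $v$ by its inverse. It suffices to find a vertex $o\in\Ax(u)$ and a branch $B$ at $o$, disjoint from $\Ax(u)$, such that $\{1,v,vu\}$ steers into $B$. Indeed, $uB$ and $u^{-1}B$ are then contained in the branches at $o$ that contain $uo$ and $u^{-1}o$, respectively.

Suppose that the axes are disjoint. Let $o$ be the vertex of $\Ax(u)$ closest to $\Ax(v)$, and let $B$ be the branch at $o$ containing $\Ax(v)$. All vertices outside $B$ have the same closest point projection to $\Ax(v)$. So if $z\notin B$, then $vz\in B$.

Suppose now that the axes meet in a segment $[o',o]$, possibly a single vertex. Orient each axis by its direction of translation; we may assume that both run from $o'$ to $o$. Let $B$ be the branch at $o$ containing $vo$, and let $z$ be a vertex. If the projection of $z$ to $\Ax(v)$ comes strictly after $v^{-1}o$, then $vz\in B$. Otherwise, this projection comes strictly before $o'$, because $d(o',o)<\tau$, and so $z$ projects to $o'$ on $\Ax(u)$. Then $uz$ projects to $uo'$ on $\Ax(u)$, and $uo'$ comes strictly after $o$. It follows that $uz$ projects to $o$ on $\Ax(v)$, whence $vuz\in B$.
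\end{proof}

\section{Examples}\label{examples}

We pause to show how the hypotheses of Theorems~\ref{MAIN} and~\ref{lf} are checked in practice.\\

\noindent\textbf{Baumslag--Solitar groups.} Let $|m|,|n|\geq2$ and $|m|\neq|n|$. The action of $\BS(m,n)$ on its Bass--Serre tree is minimal and non-elementary, with cyclic stabilisers. Its kernel is a normal subgroup of the form $\langle a^k\rangle$. Normality gives $a^{kn}=ta^{km}t^{-1}=a^{\pm km}$, so $k=0$ and Theorem~\ref{MAIN} applies.

Assume in addition that some prime $p$ divides $m$ but not $n$, and define an endomorphism by $\varphi(a)=a^p$ and $\varphi(t)=t$. Its image contains $a^p$ and $ta^mt^{-1}=a^n$, so it is surjective. Its kernel contains the commutator of $ta^{m/p}t^{-1}$ and $a$, which is non-trivial by Britton's lemma. The group is torsion-free, so the kernel is infinite. By \eqref{hopf}, the generating sets
\[
S_k=\{a^{\pm p^k},t^{\pm1}\},\qquad k=0,1,2,\dots,
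\]
have strictly decreasing growth rates.\\

\noindent\textbf{HNN extensions of free abelian groups.} Let $U\in\mathrm{GL}(d,\Q)$, and let $L$ be a finite index subgroup of $\Z^d$ such that $L$ and $UL$ are both proper subgroups of $\Z^d$. Consider
\[
\Gamma=\langle \Z^d,t\mid tvt^{-1}=Uv\ \text{ for all } v\in L\rangle.
\]
The kernel of the action on the Bass--Serre tree is a subgroup $L_0\leq L$ with $UL_0=L_0$. If $L_0\neq0$, then some eigenvalue of $U$ is an algebraic unit. Hence, when $U$ has no such eigenvalue, $\Gamma$ is growth tight with respect to every generating set. This includes the CAT(0) groups of Leary and Minasyan \cite{LM} in which $U$ is the rotation with eigenvalues $(3\pm4i)/5$.\\

\noindent\textbf{Mapping tori.} Let $\psi$ be an injective endomorphism of the free group $F_r$, where $r\geq2$, and let
\[
\Gamma=\langle F_r,t\mid txt^{-1}=\psi(x)\ \text{ for all } x\in F_r\rangle.
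\]
The increasing union $M=\bigcup_{k\geq0}t^{-k}F_rt^k$ is normal, non-abelian and locally free, and $\Gamma/M\cong\Z$. Since $M$ has trivial centre, its centraliser embeds in $\Z$, and so is either trivial or an infinite cyclic normal subgroup. Conversely, an infinite cyclic normal subgroup of $\Gamma$ meets $M$ trivially, and therefore centralises $M$. By Theorem~\ref{lf}, the three conditions in Theorem~\ref{onerel} are equivalent for $\Gamma$.

\section{A criterion for the growth rate to drop}\label{criterion}

The criterion involves an auxiliary subgroup $Q\leq\Gamma$ and has two hypotheses. The first says that a word can be modified in many ways, within its coset of $N$, if its prefixes meet many cosets of $Q$. The second says that the words that meet few cosets of $Q$ represent few elements.

\subsection{Expanding normal subgroups}

For subsets $A,F\subseteq\Gamma$, write $F^A=\{afa^{-1}\colon a\in A,\ f\in F\}$.

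\begin{defn}\label{expands}
A normal subgroup $N$ \emph{expands modulo} $Q$ if there are a finite set $F\subseteq N$ and constants $c,\theta>0$ such that
\[
\#(F^AFY)\geq c\,(\#A)^\theta\,\#Y
\]
for every finite set $Y\subseteq\Gamma$ and every finite set $A\subseteq\Gamma$ whose elements lie in distinct left cosets of $Q$.
\end{defn}

We shall always obtain this property from the next lemma.

\begin{lma}\label{count}
Let a group $G$ act on a tree, and suppose that a finite set $F\subseteq G$ steers into each of the half-trees $B_1,\dots,B_J$. Let $A\subseteq G$ be a finite set such that, for any distinct $a,a'\in A$, there is $j$ with $aB_j\cap a'B_j=\emptyset$. Then, for any elements $h_a\in G$ and any finite set $Y\subseteq G$,
\[
\#\bigcup_{a\in A}aFh_aY\geq\frac{(\#A)^{1/J}\,\#Y}{\#F}.
\]
\end{lma}

\begin{proof}
We may assume that $A\neq\emptyset$. Define sets $A=A_0\supseteq A_1\supseteq\dots\supseteq A_J$ as follows. Given $A_{j-1}$, choose a vertex $z_j$ for which
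\[
A_j=\{a\in A_{j-1}\colon z_j\in aB_j\}
\]
is as large as possible. Each $A_j$ is non-empty, and $\#A_J=1$ by the assumption on $A$. The product of the ratios $\#A_{j-1}/\#A_j$ is therefore $\#A$, and we can fix $j$ with
\[
\#A_{j-1}/\#A_j\geq(\#A)^{1/J}.
\]

Fix a vertex $o$. For each pair $(a,y)\in A_{j-1}\times Y$, choose $f\in F$ with $fh_ayo\in B_j$, and send the pair to $g=afh_ay$. Then $go\in aB_j$. Given $g$, there are thus at most $\#A_j$ possibilities for $a$, by the choice of $z_j$, and at most $\#F$ possibilities for $f$. These determine $y$. So we obtain at least $\#A_{j-1}\,\#Y/(\#A_j\,\#F)$ distinct elements $g$.
\end{proof}

\subsection{Thin subgroups}

Fix a generating set $S$. The \emph{prefixes} of a word $s_1\cdots s_L$ are the elements $p_i=s_1\cdots s_i\in\Gamma$, for $0\leq i\leq L$. Given an integer $K\geq2$, we call the word \emph{$K$-narrow} if its prefixes meet fewer than $K$ left cosets of $Q$. Let $b_K(L)$ be the number of elements of $\Gamma$ represented by $K$-narrow words of length at most $L$. The empty word shows that $b_K(L)\geq1$.

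\begin{defn}
The subgroup $Q$ is \emph{thin} with respect to $S$ if, for every $K\geq2$,
\[
\limsup_{L\to\infty}\frac1L\log b_K(L)<\omega(\Gamma,S).
\]
\end{defn}

\begin{lma}\label{thin}
The subgroup $Q$ is thin in each of the following cases:
\begin{enumerate}
\item $\omega(Q,S)<\omega(\Gamma,S)$;
\item $\Gamma$ has exponential growth, $Q$ is commensurated, and every finitely generated subgroup of $Q$ has subexponential growth in its own word metric.
\end{enumerate}
\end{lma}

Part (2) allows $Q$ to be exponentially distorted, as $\langle a\rangle$ is in $\BS(2,3)$.

\begin{proof}
Take a $K$-narrow word of length at most $L$. Starting from $p_0$, skip to the last prefix that lies in the current left coset of $Q$, then read one more letter, and repeat until the word is exhausted. No coset is used twice. Hence the word represents an element of the form
\begin{equation}\label{erase}
q_1x_1q_2\cdots x_{r-1}q_r,\qquad\text{where }\ r<K,\quad q_i\in Q,\quad x_i\in S,\quad \sum_i|q_i|\leq L.
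\end{equation}

In case (1), choose $\sigma$ with $\omega(Q,S)<\sigma<\omega(\Gamma,S)$. The sum $\Sigma=\sum_{q\in Q}e^{-\sigma|q|}$ is finite, and \eqref{erase} gives $b_K(L)\leq K(\Sigma\,\#S)^Ke^{\sigma L}$, as required.

In case (2), every double coset $QgQ$ is a finite union of right cosets of $Q$. By induction on $r$, all elements of the form \eqref{erase} lie in $QE$, where $E$ is a finite set that contains $1$ and does not depend on $L$. An initial segment of a $K$-narrow word is $K$-narrow, so all the prefixes of such a word can be written as $p_i=c_ie_i$, with $c_i\in Q$, $e_i\in E$ and $c_0=e_0=1$. Then
\[
c_{i-1}^{-1}c_i=e_{i-1}s_ie_i^{-1}
\]
belongs to the finite set $D=\{1\}\cup(Q\cap ESE^{-1})$. Therefore $b_K(L)\leq\#E\cdot\#(D^L)$, which grows subexponentially because $D$ generates a finitely generated subgroup of $Q$.
\end{proof}

\subsection{The criterion}

\begin{prop}\label{drop}
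If $N$ expands modulo a subgroup $Q$ that is thin with respect to $S$, then $\omega(\Gamma/N,S)<\omega(\Gamma,S)$.
\end{prop}

\begin{proof}
Write $\omega=\omega(\Gamma,S)$. Let $F,c,\theta$ be as in Definition~\ref{expands}, put $R=\max_{f\in F}|f|$, and fix $K\geq2$ so large that
\begin{equation}\label{K}
cK^\theta\geq e^{2R(\omega+1)+1}.
\end{equation}
For each coset of $N$, choose a shortest word that represents an element of it, and let $W$ be the set of chosen words. We use the same symbol for a word and for the element that it represents; since subwords of words in $W$ are geodesic, their length is unambiguous. The words in $W$ of length $n$ are in bijection with the sphere of radius $n$ in $\Gamma/N$.

By repeatedly removing the shortest initial segment that is not $K$-narrow, we write each $w\in W$ as
\[
w=w_1\cdots w_kw_{k+1},\qquad k=k(w)\geq0.
\]
Here $w_{k+1}$ is $K$-narrow and possibly empty. Each of $w_1,\dots,w_k$ is not $K$-narrow, but becomes so when its last letter is deleted.

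We claim that the coset $Nw$ contains at least $(cK^\theta)^k$ elements of length at most $|w|+2Rk$. For $1\leq i\leq k$, choose a set $P_i$ of $K$ prefixes of $w_i$ that lie in distinct left cosets of $Q$. The elements of $A_i=w_i^{-1}P_i$ also lie in distinct left cosets. Define
\[
Y_{k+1}=\{w_{k+1}\}\qquad\text{and}\qquad Y_i=w_i\,F^{A_i}F\,Y_{i+1}\quad\text{for }1\leq i\leq k.
\]
Then $\#Y_i\geq cK^\theta\,\#Y_{i+1}$, and $Y_1\subseteq Nw$ because $N$ is normal. An element of $Y_i$ has the form
\[
p\,f\,(p^{-1}w_i)\,f'\,y,\qquad p\in P_i,\quad f,f'\in F,\quad y\in Y_{i+1}.
\]
As $p$ is a prefix of $w_i$, this element has length at most $|w_i|+2R+|y|$. The claim follows by induction.

Now let $\omega<s\leq\omega+1$. Distinct words in $W$ give disjoint cosets, so the claim and \eqref{K} yield
\begin{equation}\label{series}
\sum_{w\in W}e^{k(w)-s|w|}\leq\sum_{w\in W}(cK^\theta)^{k(w)}e^{-s(|w|+2Rk(w))}\leq\sum_{g\in\Gamma}e^{-s|g|}<\infty.
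\end{equation}

Since $Q$ is thin, there is $\sigma\in(0,\omega)$ for which $Z=\sum_{L\geq0}b_K(L)e^{-\sigma L}$ is finite. Note that $Z\geq1$, and choose $\epsilon\in(0,1)$ with
\[
\sigma'=\sigma+\epsilon\log(Z\,\#S)<\omega.
\]
We divide the words $w\in W$ of length $n$ into two classes. By \eqref{series} with $s=\omega+\epsilon/2$, the number of those with $k(w)\geq\epsilon n$ is $O(e^{(\omega-\epsilon/2)n})$.

A word with $k(w)=k$ is a concatenation of $k+1$ words that are $K$-narrow, separated by $k$ single letters. Distinct words in $W$ represent distinct elements of $\Gamma$, so the number of such words of length $n$ is at most
\[
(\#S)^k\sum_{L_1+\dots+L_{k+1}=n-k}\ \prod_{i=1}^{k+1}b_K(L_i)\leq(\#S)^kZ^{k+1}e^{\sigma n}.
\]
Summing over $k<\epsilon n$ gives at most $(n+1)Ze^{\sigma'n}$ words. We conclude that
\[
\omega(\Gamma/N,S)\leq\max\{\omega-\epsilon/2,\ \sigma'\}<\omega.\qedhere
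\]
\end{proof}

\section{Growth tightness of groups acting on trees}\label{treeproof}

\subsection{Stabilisers of finite sets of vertices}

In this subsection $\Gamma$ is finitely generated, its action on $T$ is minimal and non-elementary, and $N$ is a normal subgroup that acts non-trivially. The tree is not a segment, a ray or a line, so it has branch points. For a set $P$ of vertices, let $\Gamma_P$ denote its pointwise stabiliser.

\begin{prop}\label{treeexp}
For every non-empty finite set $P$ of branch points, $N$ expands modulo $\Gamma_P$.
\end{prop}

\begin{proof}
Choose three distinct branches at each vertex of $P$, and list them all as $B_1,\dots,B_J$. By Lemma~\ref{steer}, there is a finite set $F\subseteq N$, containing $1$, that steers into each $B_j$. Suppose that the elements of a finite set $A$ lie in distinct left cosets of $\Gamma_P$. If $a,a'\in A$ are distinct, then $a^{-1}a'$ moves some vertex of $P$, and Lemma~\ref{tripod} provides $j$ with $aB_j\cap a'B_j=\emptyset$. Lemma~\ref{count}, with $h_a=a^{-1}$, now gives
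\[
\#(F^AFY)\geq\#(F^AY)\geq\frac{(\#A)^{1/J}\,\#Y}{\#F}
\]
for every finite set $Y\subseteq\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN}]
Let $e$ be an edge whose stabiliser is finitely generated and virtually nilpotent. By Lemma~\ref{steer}, every half-tree contains a branch point, so we may choose branch points $o_1,o_2$ on opposite sides of $e$. If $P$ contains $o_1$ and $o_2$, then $\Gamma_P$ fixes $e$, and hence is finitely generated and virtually nilpotent. Among the finite sets $P$ of branch points that contain $o_1$ and $o_2$, choose one for which the Hirsch length of $Q=\Gamma_P$ is least.

For $g\in\Gamma$ we have $Q\cap gQg^{-1}=\Gamma_{P\cup gP}$. By the choice of $P$, this subgroup has the same Hirsch length as $Q$, and so it has finite index in $Q$. Thus $Q$ is commensurated. Its subgroups have polynomial growth, while $\Gamma$ contains a non-abelian free group. By Lemma~\ref{thin}(2), $Q$ is thin with respect to every generating set, and the theorem follows from Propositions~\ref{treeexp} and~\ref{drop}.
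\end{proof}

With no assumption on the stabilisers we have the following weaker statement.

\begin{prop}\label{some}
Every generating set $S_0$ of $\Gamma$ is contained in a generating set $S$ such that $\omega(\Gamma/N,S)<\omega(\Gamma,S)$ for all normal subgroups $N$ that act non-trivially on $T$.
\end{prop}

\begin{proof}
Let $Q$ be the stabiliser of a branch point $o$. Let $X$ be a basis of a free subgroup of rank $k$ that acts freely on $T$, and put $S=S_0\cup X\cup X^{-1}$. Let $\pi$ be the permutation representation of $\Gamma$ on the square-summable functions on the vertices of $T$. Its restriction to $\langle X\rangle$ is a multiple of the regular representation, so by Kesten's computation \cite{Kesten} the operator $\sum_{x\in X}(\pi(x)+\pi(x^{-1}))$ has norm $2\sqrt{2k-1}$. The number of words of length $n$ that represent elements of $Q$ is therefore
\[
\Big\langle\Big(\sum_{s\in S}\pi(s)\Big)^n\delta_o,\delta_o\Big\rangle\leq\big(\#S_0+2\sqrt{2k-1}\big)^n.
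\]
On the other hand, $\omega(\Gamma,S)\geq\log(2k-1)$. So $\omega(Q,S)<\omega(\Gamma,S)$ for large $k$, and we apply Lemma~\ref{thin}(1) and Propositions~\ref{treeexp} and~\ref{drop}.
\end{proof}

\subsection{Generalised Baumslag--Solitar groups}

To rule out growth tightness we use a simple observation. Two elements of length at most $n$ with the same image in $\Gamma/N$ differ by an element of $N$ of length at most $2n$. Hence, for any normal subgroup $N$ of any finitely generated group $\Gamma$,
\begin{equation}\label{nodrop}
\omega(N,S)=0\quad\Longrightarrow\quad\omega(\Gamma/N,S)=\omega(\Gamma,S).
\end{equation}

\begin{prop}\label{gbs}
Let $\Gamma$ be a generalised Baumslag--Solitar group. If $\Gamma$ has no infinite cyclic normal subgroup, then it is growth tight with respect to every generating set. Otherwise, it is growth tight with respect to none, and it is virtually the direct product of $\Z$ and a free group.
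\end{prop}

\begin{proof}
If the action on the Bass--Serre tree is elementary, then $\Gamma$ is isomorphic to $\Z$ or to some $\BS(1,n)$; see \cite[Section~2]{Levitt}. The groups $\Z$ and $\BS(1,\pm1)$ have infinite cyclic normal subgroups and are virtually $\Z$ or $\Z^2$, so the statement is clear for them. Let $|n|\geq2$. The group $\BS(1,n)=\Z[1/n]\rtimes\Z$ has exponential growth. Since $\Z[1/n]$ is its own centraliser, a non-trivial normal subgroup $N$ meets it in a non-zero ideal, which has finite index in $\Z[1/n]$. Thus $N$ is not cyclic and $\Gamma/N$ is virtually cyclic, which proves the statement in this case.

Now suppose that the action is non-elementary, and pass to the minimal invariant subtree. The kernel $C$ of this action is trivial or infinite cyclic. If it is trivial, then $\Gamma$ has no infinite cyclic normal subgroup by Lemma~\ref{steer}, and Theorem~\ref{MAIN} applies. If it is infinite cyclic, then $\Gamma/C$ is the fundamental group of a finite graph of finite groups, and so is virtually free. The centraliser of $C$ has index at most two, and central extensions of free groups split. So $\Gamma$ has a finite index subgroup $C\times H$ with $H$ free. In particular $C$ is undistorted, $\omega(C,S)=0$ for every $S$, and \eqref{nodrop} completes the proof.
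\end{proof}

\begin{proof}[Proof of Corollary~\ref{bs}]
If $|m|=|n|$, then $\langle a^m\rangle$ is normal and Proposition~\ref{gbs} applies. The case $|m|\neq|n|$ was treated in Section~\ref{examples} when $|m|,|n|\geq2$, and in the preceding proof otherwise.

Let $\Gamma$ be a generalised Baumslag--Solitar group with a surjective endomorphism $\varphi$ that is not injective. Finitely generated residually finite groups are Hopfian, so $\Gamma$ is not virtually the product of $\Z$ and a free group. By Proposition~\ref{gbs}, it is growth tight with respect to every generating set. As $\Gamma$ is torsion-free, $\ker\varphi$ is infinite, and \eqref{hopf} gives $\omega(\Gamma,\varphi(S))<\omega(\Gamma,S)$ for every $S$.
\end{proof}

\section{Locally free normal subgroups}\label{lfproof}

Here the tree to which we apply Lemma~\ref{count} changes with the sets $A$ and $Y$. This is harmless, because the steering set of Lemma~\ref{steerfree} is the same for all of these trees.

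\begin{prop}\label{lfexp}
Let $N$ be a locally free normal subgroup of $\Gamma$, let $x,y\in N$ be non-commuting elements, and let $Q$ be the centraliser of $\{x,y\}$ in $\Gamma$. Then $N$ expands modulo $Q$.
\end{prop}

\begin{proof}
Write $F_0=F(x,y)$. We first show that
\begin{equation}\label{freeprod}
\#(DF_0Y)\geq\tfrac1{53}(\#D)^{1/3}\,\#Y
\end{equation}
for all finite sets $D\subseteq N$ and $Y\subseteq\Gamma$. Left multiplication by $DF_0$ preserves each coset $Ng$. By treating these cosets separately and translating on the right, we may assume that $Y\subseteq N$. The subgroup generated by $D$, $Y$, $x$ and $y$ is then free. In its Cayley tree, Lemma~\ref{steerfree} provides three branches $B_1,B_2,B_3$ at a vertex such that $F_0$ steers into each. The action is free, so by Lemma~\ref{tripod} any distinct $a,a'\in D$ satisfy $aB_j\cap a'B_j=\emptyset$ for some $j$. Lemma~\ref{count}, with $h_a=1$, gives \eqref{freeprod}.

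Suppose that the elements of a finite set $A\subseteq\Gamma$ lie in distinct left cosets of $Q$, and put $D=\{x,y\}^A\subseteq N$. The map $a\mapsto(axa^{-1},aya^{-1})$ embeds $A$ in $D\times D$, so $\#D\geq(\#A)^{1/2}$. Taking $F=F_0\cup\{x,y\}$, we obtain
\[
\#(F^AFY)\geq\#(DF_0Y)\geq\tfrac1{53}(\#A)^{1/6}\,\#Y.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lf}]
Let $S$ be any generating set. We have $\omega(\Gamma,S)>0$, because $M$ contains a non-abelian free group. A subgroup $H$ with $H\cap M=\{1\}$ embeds in $\Gamma/M$ by a map that does not increase length, and so satisfies $\omega(H,S)=0$.

The centraliser $C$ of $M$ is normal, and meets $M$ trivially. If $C$ is infinite, then \eqref{nodrop} shows that $\Gamma$ is not growth tight with respect to $S$.

Suppose that $C$ is finite, and let $N$ be an infinite normal subgroup. Then $N'=N\cap M$ is non-trivial, since otherwise $N$ would centralise $M$. Take $1\neq x\in N'$, and $h\in M$ that does not commute with $x$. As $\langle x,h\rangle$ is free, the element $y=hxh^{-1}\in N'$ does not commute with $x$. Let $Q$ be the centraliser of $\{x,y\}$ in $\Gamma$. In a free group only the identity commutes with two non-commuting elements, so $Q\cap M=\{1\}$ and $\omega(Q,S)=0$. Lemma~\ref{thin}(1) and Propositions~\ref{lfexp} and~\ref{drop} now give
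\[
\omega(\Gamma/N,S)\leq\omega(\Gamma/N',S)<\omega(\Gamma,S).\qedhere
\]
\end{proof}

\section{One-relator groups}\label{onerelproof}

We need the following classification, which combines results of Minasyan and Osin \cite[Corollary~2.6 and Proposition~4.21]{MO} with one of Button and Kropholler \cite[Theorem~3.2]{BK}.

\begin{thm}\label{class}
A finitely generated one-relator group is cyclic, or acylindrically hyperbolic, or a generalised Baumslag--Solitar group, or the mapping torus of an injective endomorphism of a finitely generated free group.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{onerel}]
We go through the cases of Theorem~\ref{class}. A finite cyclic group satisfies all three conditions vacuously. An acylindrically hyperbolic group satisfies (1) and (2) by Theorem~\ref{dy}. It also satisfies (3), because its infinite normal subgroups are acylindrically hyperbolic \cite[Corollary~1.5]{Osin}. For generalised Baumslag--Solitar groups, which include $\Z$ and the mapping tori of injective endomorphisms of $\Z$, the conditions are equivalent by Proposition~\ref{gbs}. For mapping tori of free groups of rank at least two, their equivalence was deduced from Theorem~\ref{lf} in Section~\ref{examples}.
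\end{proof}

\begin{rem}\label{sharp}
The assumption on the edge stabiliser in Theorem~\ref{MAIN} cannot be removed, even for faithful actions with finitely generated free edge stabilisers. Let $\Lambda$ be Mozes' torsion-free irreducible lattice in $\mathrm{PGL}(2,\Q_5)\times\mathrm{PGL}(2,\Q_{13})$, which acts simply transitively on the vertices of the product of a $6$-regular and a $14$-regular tree \cite[Section~2.4]{BM}. It is generated by symmetric sets $X$ and $V$, with $6$ and $14$ elements, such that $XV=VX$ and $C=\langle V\rangle$ is free of rank $7$ and has infinite index. By the normal subgroup theorem \cite{Margulis}, $C$ contains no non-trivial normal subgroup of $\Lambda$. So the action of the double $\Gamma=\Lambda*_C\Lambda$ on its Bass--Serre tree is faithful, minimal and non-elementary.

Let $S=V\cup X\cup X'$, where $X'$ is the second copy of $X$. Any word in $S$ can be rewritten, without increasing its length, as a reduced word in the $14$ letters of $V$ followed by a reduced word in the $12$ letters of $X\cup X'$. Hence $\omega(\Gamma,S)\leq\log13$. The map $\Gamma\to\Lambda$ that identifies the two factors has infinite kernel $N$ and is injective on $C$, so $\omega(\Gamma/N,S)\geq\log13$. Thus $\Gamma$ is not growth tight with respect to $S$, although by Proposition~\ref{some} it is growth tight with respect to a larger generating set.
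\end{rem}

\end{document}
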